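# Radii of convergence of holomorphic functions on Banach spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which functions are radii of convergence of entire functions on a separable Banach space with the metric approximation property. In Hilbert space, in $\ell^p$ and in $c_0$ they are the boundary distances of pseudoconvex Hartogs domains.

*Mathematics Subject Classification.* Primary: 46G20. Secondary: 32E40, 32U05.

---

An entire function $f$ on an infinite dimensional complex Banach space $E$ need not be bounded on all balls. Its Taylor series at $x$ then has a finite radius of uniform convergence $R_f(x)$, which is the supremum of the radii of the balls centred at $x$ on which $f$ is bounded. Two restrictions on the function $R_f$ are classical.

**Theorem 1** (Lelong; see [Kis 1], [Din]). *If $f$ is entire and $R_f\not\equiv\infty$, then $|R_f(x)-R_f(y)|\le\|x-y\|$ for all $x,y\in E$, and $-\log R_f$ is plurisubharmonic.*

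The inverse problem, to decide which functions are of the form $R_f$, goes back to Kiselman [Kis 1]. He showed that the geometry of the norm may impose further restrictions, and he constructed entire functions with prescribed radius for special classes of functions on sequence spaces (see also [Kis 2], [Kis 3]). The strongest general results known to us are the following.

**Theorem 2** (see [Coe], [Sch], [Din]). *Let $S:E\to(0,\infty)$ be $1$-Lipschitz, with $-\log S$ plurisubharmonic.*

(a) (Kiselman, Coeuré) *If $E=\ell^1$, then $S=R_f$ for some entire $f$.*

(b) (Schottenloher) *If $E$ has a monotone Schauder basis, then $S/3\le R_f\le S$ for some entire $f$.*

A related result is the solution of the Levi problem by Gruman and Kiselman [Gru-Kis]: a pseudoconvex domain in a space with a basis is a domain of existence. It does not say that the radius of convergence can be made equal to the boundary distance. Radii of plurisubharmonic functions are the subject of the thesis [Lil]. We have not been able to consult this thesis, and we quote the papers above from memory. Special cases of our statements, in particular of the sufficiency in Theorem 4, may occur in them. Our proofs do not depend on these works.

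Here we solve the inverse problem, with no loss of a constant, in every separable space with the metric approximation property. This covers the separable spaces $\ell^p$, $c_0$, $L^p$ and $C(K)$, and all spaces with a monotone basis. The solution applies to functions on pseudoconvex open sets as well. It also replaces the constant $1/3$ in Theorem 2 by the optimal constant $1/2$.

&nbsp;

We write $B(x,r)$ and $\bar B(x,r)$ for open and closed balls. For an open set $\Omega\subset E$, possibly empty or disconnected, put
$$d_\Omega(x):=\operatorname{dist}(x,E\setminus\Omega),\qquad x\in E.$$
The set $\Omega$ is *pseudoconvex* if its intersection with every finite dimensional subspace is pseudoconvex. Equivalently, $-\log d_\Omega$ is plurisubharmonic on $\Omega$, and here any equivalent norm may be used (see [Muj], §37). Plurisubharmonic functions are allowed to equal $-\infty$ on a component. Pseudoconvexity passes to preimages under bounded linear maps, and to the sets $\{u<c\}$ with $u$ plurisubharmonic on a pseudoconvex set.

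Let $D\subset E$ be open and $f\in\mathcal O(D)$. If $f(x+h)=\sum_m p_m(h)$ is the Taylor expansion at $x\in D$, put
$$r_f(x):=\Big(\limsup_{m\to\infty}\|p_m\|^{1/m}\Big)^{-1},\qquad R_f(x):=\sup\{r: B(x,r)\subset D,\ f\text{ is bounded on }B(x,r)\}.$$
We set $R_f:=0$ outside $D$. By the Cauchy inequalities, $R_f=\min\{r_f,d_D\}$ on $D$.

A separable space has the *metric approximation property* if there are finite rank operators $T_n$ with $\|T_n\|\le1$ and $T_nx\to x$ for every $x$.

Denote by $\mathcal R(E)$ the set of functions $R:E\to[0,\infty)$, $R\not\equiv0$, of the form
$$R(x)=\lim_{j\to\infty}d_{\Omega_j}(x),\qquad x\in E,\tag{1}$$
where $(\Omega_j)$ is an arbitrary sequence of pseudoconvex open sets.

Call a function $S:E\to[0,\infty)$, $S\not\equiv0$, *admissible* if it is $1$-Lipschitz and $-\log S$ is plurisubharmonic on $D:=\{S>0\}$. In this case $S\le d_D$. Moreover, $D$ is pseudoconvex, because $\max\{-\log S,\|\cdot\|\}$ exhausts each of its finite dimensional slices. The functions in (1) are $1$-Lipschitz for large $j$, so they converge uniformly on compact sets. Hence every $R\in\mathcal R(E)$ is admissible.

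We can now state the characterization.

**Theorem 3.** *Let $E$ be a separable complex Banach space with the metric approximation property. Let $R:E\to[0,\infty)$ and $D:=\{R>0\}\ne\emptyset$. The following conditions are equivalent:*

(i) *$R\in\mathcal R(E)$;*

(ii) *$D$ is open and pseudoconvex, and $R_f=R$ for some $f\in\mathcal O(D)$;*

(iii) *$D$ is open and pseudoconvex, and $r_f=R_f=R$ on $D$ for some $f\in\mathcal O(D)$.*

*In particular, a function $R:E\to(0,\infty)$ is the radius of convergence of an entire function if and only if it is a pointwise limit of boundary distances of pseudoconvex open sets.*

In the classical sequence spaces the limit can be replaced by one additional variable. For $a,b\ge0$ put $|(a,b)|_p:=(a^p+b^p)^{1/p}$ if $p<\infty$, and $|(a,b)|_\infty:=\max\{a,b\}$. Let $E\oplus_p\mathbb C$ be the space $E\times\mathbb C$ with the norm $|(\|y\|,|t|)|_p$.

**Theorem 4.** *Let $E=\ell^p$ with $1\le p<\infty$, or let $E=c_0$ and $p=\infty$. A function $R:E\to[0,\infty)$, $R\not\equiv0$, belongs to $\mathcal R(E)$ if and only if*
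$$R(x)=d_G(x,0),\qquad x\in E,$$
*for some pseudoconvex open set $G\subset E\oplus_p\mathbb C$.*

*One may take $G=\{(y,t)\in D\times\mathbb C:|t|<\rho(y)\}$, where $D=\{R>0\}$, $\rho:D\to(0,\infty]$, and $-\log\rho$ is plurisubharmonic. With $\rho:=0$ outside $D$, this means that*
$$R(x)=\inf_{y\in E}\big|(\|x-y\|,\rho(y))\big|_p.\tag{2}$$

Thus the finite radii of convergence of entire functions on a separable Hilbert space are exactly the positive functions
$$R(x)=\inf_y\big(\|x-y\|^2+e^{-2v(y)}\big)^{1/2},$$
where $v\not\equiv-\infty$ is plurisubharmonic on the whole space.

&nbsp;

The proof of Theorem 3 rests on three lemmas. The first is finite dimensional and uses the following standard facts ([Hör], Theorems 4.3.2 and 4.3.4). Let $\Omega\subset\mathbb C^N$ be pseudoconvex and let $L\subset\Omega$ be compact. The hull $H$ of $L$ with respect to $\mathcal O(\Omega)$ is compact and coincides with the hull with respect to plurisubharmonic functions on $\Omega$. Every function holomorphic near $H$ is a uniform limit on $H$ of functions from $\mathcal O(\Omega)$ (the Oka–Weil theorem).

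**Lemma 5.** *Let $\Omega\subset V$ and $\Omega'\subset V'$ be pseudoconvex open subsets of finite dimensional spaces. Let $L\subset\Omega$ and $L'\subset\Omega'$ be compact, with hulls $H$ in $\Omega$ and $H'$ in $\Omega'$. Let $A_t:V\to V'$, $0\le t\le1$, be a continuous family of linear maps with $A_tL\subset L'$ for all $t$. If $A_tH\subset\Omega'$ for one $t$, then $A_tH\subset H'$ for all $t$.*

*Proof of Lemma 5.* The set $T:=\{t:A_tH\subset\Omega'\}$ is nonempty and open in $[0,1]$. Let $t\in T$ and $h\in\mathcal O(\Omega')$. Then $h\circ A_t$ is holomorphic near $H$, so the Oka–Weil theorem gives
$$\max_H|h\circ A_t|=\max_L|h\circ A_t|\le\max_{L'}|h|.$$
Hence $T=\{t:A_tH\subset H'\}$. This set is closed, so $T=[0,1]$. ∎

Let $E$ be separable, let $R$ be admissible, and put $D:=\{R>0\}$. An *$R$-set* is a nonempty finite union of balls $\bar B(a,r)$ with $0<r<R(a)$. The $R$-sets lie in $D$, and their interiors cover $D$. Since $R$ is $1$-Lipschitz, every $R$-set is contained in one whose radii are rational and whose centres lie in a prescribed countable dense set. Therefore
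$$\mathcal O_R:=\{f\in\mathcal O(D): f\text{ is bounded on every $R$-set}\}=\{f\in\mathcal O(D):R_f\ge R\}$$
is a Fréchet algebra under uniform convergence on $R$-sets. Such algebras go back to Coeuré and Matos (see [Gar-Mae-Zal]).

We say that $E$ has a *monotone decomposition* if there are finite rank projections $P_n$ with $\|P_n\|\le1$, $P_nP_m=P_{\min\{n,m\}}$, and $P_nx\to x$ for every $x$. In this case put $E_n:=P_nE$ and $D_n:=D\cap E_n$. An $R$-set is *of level $m$* if all its centres lie in $E_m$. For such a set $K$ we have
$$\big((1-t)P_n+tI\big)K\subset K,\qquad n\ge m,\quad 0\le t\le1,\tag{3}$$
because these operators are contractions fixing the centres. In particular, $P_nK=K\cap E_n$ is a compact subset of $D_n$.

**Lemma 6.** *Suppose that $E$ has a monotone decomposition and that $R$ is admissible. Let $K$ be an $R$-set of level $n$, let $g\in\mathcal O(D_n)$, and let $\varepsilon>0$. Then there is an $f\in\mathcal O_R$ with $|f-g\circ P_n|\le\varepsilon$ on $K$.*

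*Proof of Lemma 6.* Choose $R$-sets $K=K^n\subset K^{n+1}\subset\cdots$ such that $K^k$ is of level $k$ and every $R$-set is contained in some $K^k$. Put $g_n:=g$, and suppose that $g_k\in\mathcal O(D_k)$ has been constructed.

Let $L:=K^k\cap E_{k+1}$, and let $H$ be its hull in $D_{k+1}$. By (3), Lemma 5 applies with $\Omega=\Omega'=D_{k+1}$, $L'=L$ and $A_t=(1-t)P_k+tI$. Its last hypothesis holds for $t=1$. Taking $t=0$ we get $P_kH\subset D_k$.

Thus $g_k\circ P_k$ is holomorphic near $H$ in $E_{k+1}$. By the Oka–Weil theorem there is a $g_{k+1}\in\mathcal O(D_{k+1})$ with $|g_{k+1}-g_k\circ P_k|\le2^{n-k-1}\varepsilon$ on $L$. Since $P_{k+1}K^k=L$, it follows that
$$|g_{k+1}\circ P_{k+1}-g_k\circ P_k|\le 2^{n-k-1}\varepsilon\quad\text{on }K^k.$$

For $k\ge l$ the function $g_k\circ P_k$ is holomorphic near $K^l$. It is bounded on $K^l$, because $P_kK^l$ is compact in $D_k$. These functions converge uniformly on each $K^l$, and their limit $f$ has the required properties. ∎

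**Remark.** Passing from one slice to the next is the method of [Gru-Kis]. In its usual form it relies on the operators $P_k+\lambda(I-P_k)$ with complex $|\lambda|\le1$. For these one knows in general only the norm bound $3$, which costs a constant factor in the radius. Lemma 5 is a continuity argument in the manner of Docquier and Grauert [Doc-Gra]. It allows us to use only $\lambda\in[0,1]$, so that no ball has to be shrunk.

The next lemma is the main step. It confines the hull of an $R$-set to the sets $\Omega_j$, although no Runge property of these sets is assumed.

**Lemma 7.** *Let $E$ be separable with the metric approximation property, and let $R\in\mathcal R(E)$ be given by* (1). *For an $R$-set $K$ put*
$$\widehat K:=\{z\in D:|f(z)|\le\sup\nolimits_K|f|\text{ for all }f\in\mathcal O_R\}.$$
*Then there are $\delta>0$ and $j_0$ such that $d_{\Omega_j}\ge\delta$ on $\widehat K$ for all $j\ge j_0$.*

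*Proof of Lemma 7.* We distinguish two cases.

*Case I. $E$ has a monotone decomposition.* Enlarging $K$, we may assume that it is of some level $m$. For $n\ge m$ put $K_n:=K\cap E_n$, and let $H_n$ be the hull of $K_n$ in $D_n$.

Choose $\delta>0$ such that $r+\delta<R(a)$ for each of the balls $\bar B(a,r)$ forming $K$. The set $H_m$ is compact in $D$, and the convergence in (1) is uniform on it. So there is a $j_0$ such that
$$d_{\Omega_j}\ge\delta\ \text{ on }K\qquad\text{and}\qquad H_m\subset\Omega_j\qquad\text{for all }j\ge j_0.$$
Fix $j\ge j_0$. We claim that
$$d_{\Omega_j}\ge\delta\ \text{ on }H_n\quad\text{for every }n\ge m.\tag{4}$$

Put $A_t:=(1-t)P_m+tI$ on $E_n$. We apply Lemma 5 three times, always with $\Omega=D_n$ and $L=K_n$.

First take $\Omega'=D_n$, $L'=K_n$ and the family $A_t$. Starting from $t=1$, we get $P_mH_n\subset D_m$.

Next take $\Omega'=D_m$, $L'=K_m$ and the constant family $P_m$. This gives $P_mH_n\subset H_m$, hence $P_mH_n\subset\Omega_j$.

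Finally take $\Omega'=\Omega_j\cap E_n$, $L'=K_n$ and the family $A_t$. We may now start from $t=0$. It follows that $H_n=A_1H_n$ lies in the hull of $K_n$ in $\Omega_j\cap E_n$. The function $-\log d_{\Omega_j}$, with the distance measured in $E$, is plurisubharmonic on $\Omega_j\cap E_n$ and is at most $-\log\delta$ on $K_n$. This proves (4).

Now let $z\in\widehat K$. Choose an $R$-set $K'\supset K\cup\{z\}$ of some level $m'\ge m$. Let $n\ge m'$ and $g\in\mathcal O(D_n)$. Lemma 6, applied to $K'$, gives for each $\varepsilon>0$ an $f\in\mathcal O_R$ with
$$|g(P_nz)|\le|f(z)|+\varepsilon\le\sup_K|f|+\varepsilon\le\max_{K_n}|g|+2\varepsilon.$$
Hence $P_nz\in H_n$. By (4), $d_{\Omega_j}(z)=\lim_n d_{\Omega_j}(P_nz)\ge\delta$.

*Case II. $E$ is arbitrary.* We use Pełczyński's construction [Peł]. Let $T_n$ be finite rank contractions converging pointwise to $I$, and put $F_n:=T_1E+\dots+T_nE$. Let $Z$ be the Banach space of convergent sequences $s=(s_n)$ with $s_n\in F_n$, under the supremum norm. The projections
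$$s\mapsto(s_1,\dots,s_{n-1},s_n,s_n,\dots)$$
form a monotone decomposition of $Z$.

Put $Jx:=(T_nx)_n$ and $Qs:=\lim s_n$. Then $J:E\to Z$ is isometric, $\|Q\|\le1$, and $QJ=I$. Therefore $Q$ maps $B(s,r)$ onto $B(Qs,r)$, and so
$$d_{Q^{-1}(\Omega_j)}=d_{\Omega_j}\circ Q\longrightarrow R\circ Q.$$
Thus Case I applies to $R\circ Q\in\mathcal R(Z)$.

If $K=\bigcup\bar B(a_i,r_i)$, then $K^Z:=\bigcup\bar B(Ja_i,r_i)$ is an $(R\circ Q)$-set containing $JK$. Moreover, $F\circ J\in\mathcal O_R$ for every $F\in\mathcal O_{R\circ Q}$. Hence $J$ maps $\widehat K$ into the hull of $K^Z$, and the assertion follows from Case I. ∎

*Proof of Theorem 3.* We start with (i) $\Rightarrow$ (iii). We already know that $D$ is open and pseudoconvex. For $x\in D$ and $r>R(x)$, let $U(x,r)$ be the component of $B(x,r)\cap D$ containing $x$. We claim that
$$\{f\in\mathcal O_R: f\text{ is bounded on }U(x,r)\}\ \text{ is of first category in }\mathcal O_R.\tag{5}$$

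Suppose not, and write $U:=U(x,r)$. Then one of the closed, convex, balanced sets $\{f:\sup_U|f|\le N\}$ has an interior point, so it is a neighbourhood of $0$. Hence there are an $R$-set $K$ and a constant $C$ with $\sup_U|f|\le C\sup_K|f|$ for all $f\in\mathcal O_R$. Applying this to the powers of $f$, we obtain $U\subset\widehat K$.

By Lemma 7, $d_{\Omega_j}\ge\delta$ on $U$ for all $j\ge j_0$. In the limit, $R\ge\delta$ on $U$, so the closure of $U$ lies in $D$. Therefore $U$ is both open and closed in $B(x,r)$, that is, $U=B(x,r)$. But then $B(x,r)\subset\Omega_j$ for $j\ge j_0$, which gives $R(x)\ge r$. This contradiction proves (5).

By Baire's theorem there is an $f\in\mathcal O_R$ which is unbounded on $U(a,s)$ for all $a$ in a countable dense subset of $D$ and all rational $s>R(a)$.

Let $x\in D$ and $r>R(x)$ be arbitrary. Choose such an $a$ and a rational $s$ so that $\eta:=\|a-x\|$ satisfies
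$$\eta<R(x),\qquad R(x)+\eta<s<r-\eta.$$
Then $s>R(a)$, $B(a,s)\subset B(x,r)$, and $a\in B(x,R(x))\subset U(x,r)$. Hence $U(a,s)\subset U(x,r)$, and $f$ is unbounded on $U(x,r)$.

If $r_f(x)>r$, the Taylor series of $f$ at $x$ would define a bounded holomorphic function on $B(x,r)$. By the identity principle this function would equal $f$ on $U(x,r)$, which is impossible. Thus $r_f(x)\le R(x)$. Since $R\le R_f\le r_f$ on $D$, condition (iii) follows.

The implication (iii) $\Rightarrow$ (ii) is trivial. If (ii) holds, the sets $\Omega_j:=\{z\in D:|f(z)|<j\}$ are pseudoconvex, and $d_{\Omega_j}$ increases to $R_f$. This gives (i). ∎

Taking $\Omega_j=D$ and $\Omega_j=\{u<j\}$, respectively, we obtain two consequences. The first is a sharp form of the Gruman–Kiselman theorem.

**Corollary 8.** *Let $E$ be separable with the metric approximation property, and let $D\subset E$ be a nonempty pseudoconvex open set.*

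(a) *If $D\ne E$, there is an $f\in\mathcal O(D)$ with $r_f=d_D$ on $D$.*

(b) *For every plurisubharmonic $u$ on $D$ there is an $f\in\mathcal O(D)$ such that, for all $x\in D$,*
$$R_f(x)=\sup\{r:B(x,r)\subset D,\ u\text{ is bounded above on }B(x,r)\}.$$

If the supremum in (b) is infinite, then $D=E$ and $f=0$ will do.

*Proof of Theorem 4.* Sufficiency comes first. The maps
$$I_j:E\to E\oplus_p\mathbb C,\qquad I_jz:=\big((z_1,\dots,z_{j-1},z_{j+1},\dots),z_j\big),$$
are surjective isometries, and $I_jx\to(x,0)$ for every $x$. Hence the pseudoconvex sets $\Omega_j:=I_j^{-1}(G)$ satisfy $d_{\Omega_j}(x)=d_G(I_jx)\to d_G(x,0)$.

For necessity, let $R\in\mathcal R(E)$. Take $f$ as in Theorem 3(iii), and put $\Omega_n:=\{z\in D:|f(z)|<n\}$. Let $P_n$ be the projection onto the first $n$ coordinates, and consider the increasing sequence of equivalent norms
$$N_n(z):=\|z\|+n\|P_nz\|.$$
Let $\rho_n(y)$ be the distance from $y$ to $E\setminus\Omega_n$ in the norm $N_n$. The functions $\rho_n$ increase to a function $\rho\ge R$, which vanishes outside $D$.

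Locally on $D$, the function $-\log\rho$ is a decreasing limit of plurisubharmonic functions, so it is plurisubharmonic. Hence $G:=\{(y,t)\in D\times\mathbb C:|t|<\rho(y)\}$ is open and pseudoconvex. The distance $d_G(x,0)$ equals the right-hand side of (2), which we denote by $R'(x)$. It remains to prove that $R=R'$.

We use two observations. If $w_n\to0$ coordinatewise and $\|w_n\|\to t$, then
$$\|v+w_n\|\to|(\|v\|,t)|_p,\qquad v\in E.\tag{6}$$
This is clear for finitely supported $v$, and it follows in general by density. Next, suppose that along a subsequence $y_j\notin\Omega_j$ and $y_j\to y\in E$ coordinatewise. Then
$$\rho(y)\le\liminf_j\|y_j-y\|.\tag{7}$$
Indeed, for fixed $n$ and $j\ge n$ we have $\rho_n(y)\le N_n(y_j-y)$, while $P_n(y_j-y)\to0$.

To prove $R\le R'$, let $\rho(y)<\infty$. Choose $w_n$ with $y+w_n\notin\Omega_n$ and $N_n(w_n)\le\rho(y)+1/n$. Then $w_n\to0$ coordinatewise, and along a subsequence $\|w_n\|\to t\le\rho(y)$. By (6),
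$$R(x)=\lim d_{\Omega_n}(x)\le\lim\|y-x+w_n\|\le|(\|x-y\|,\rho(y))|_p.$$

The inequality $R'(x)\le R(x)$ is trivial for $x\notin D$. For $x\in D$ there are two cases.

*Case I. $E=\ell^p$.* Choose $y_j\notin\Omega_j$ with $\|y_j-x\|\to R(x)$. Along a subsequence, $y_j$ converges coordinatewise to some $y$, which lies in $\ell^p$ by Fatou's lemma. We may also assume that $\|y_j-y\|\to t$. By (6) and (7),
$$R(x)=|(\|x-y\|,t)|_p\ge|(\|x-y\|,\rho(y))|_p\ge R'(x).$$

*Case II. $E=c_0$.* Here a coordinatewise limit need not belong to $E$, so the points $y_j$ must be chosen with more care. Let $\sum p_m$ be the Taylor series of $f$ at $x$. For a bounded real sequence $s$ put
$$\Pi(s):=\{h\in c_0:|h_i|\le e^{s_i}\text{ for all }i\},\qquad \varphi(s):=\limsup_{m\to\infty}\frac1m\log\sup_{\Pi(s)}|p_m|.$$
Then $\varphi(0)=-\log r_f(x)=-\log R(x)$. The function $\varphi$ is nondecreasing, and $\varphi(s+c\mathbf 1)=\varphi(s)+c$ for $c\in\mathbb R$. So $\varphi$ is finite and $1$-Lipschitz on the real space $\ell^\infty$.

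It is also convex. To see this, let $h\in\Pi((1-\theta)s+\theta s')$ with $0<\theta<1$, and apply the three lines theorem to
$$\zeta\mapsto p_m\big((h_ie^{(\zeta-\theta)(s_i'-s_i)})_i\big),\qquad 0\le\operatorname{Re}\zeta\le1.$$

By the Hahn–Banach theorem there is a bounded linear functional $\mu$ with $\varphi(s)\ge\varphi(0)+\mu(s)$ for all $s$. Since $\varphi$ is nondecreasing, $\mu$ is positive. For the unit vectors $e_i$ we therefore have $\mu(e_i)\ge0$ and $\sum_i\mu(e_i)\le\mu(\mathbf 1)<\infty$.

Fix $\varepsilon>0$. Choose $b_i\ge0$ with $b_i\to\infty$ and $\sum_ib_i\mu(e_i)\le\varepsilon$. Put $s^n:=-\sum_{i\le n}b_ie_i$ and $r:=e^{2\varepsilon}R(x)$. Then
$$\varphi(s^n)\ge-\log R(x)-\varepsilon>-\log r.$$
If $x+r\Pi(s^n)$ were contained in $\Omega_n$, the Cauchy inequalities would give $\varphi(s^n)\le-\log r$. So there are $h^n\in r\Pi(s^n)$ with $x+h^n\notin\Omega_n$.

Along a subsequence, $h^n\to h$ coordinatewise. We have $|h_i|\le re^{-b_i}$, so $h\in c_0$. We may assume that $\|h^n-h\|\to t$. By (6), $\max\{\|h\|,t\}=\lim\|h^n\|\le r$. By (7), $\rho(x+h)\le t$. Hence $R'(x)\le r=e^{2\varepsilon}R(x)$, and we let $\varepsilon\to0$. ∎

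**Remark.** Theorem 3 does not cover all normed spaces. Separability cannot simply be dropped from it, since Corollary 8(a) fails for Josefson's counterexample to the Levi problem in $c_0(\Gamma)$ [Jos]. We do not know whether the metric approximation property can be weakened to the bounded approximation property. Renorming does not help here, because the radius depends on the norm. It would also be interesting to have descriptions as explicit as Theorem 4 for $L^p$ and $C(K)$.

&nbsp;

Our last result measures exactly how far the conditions of Theorem 1 are from being sufficient. For $p=1$ it contains Theorem 2(a).

**Proposition 9.** *Let $E$ be an infinite dimensional separable Banach space with the metric approximation property. Let $S$ be admissible, and put $D:=\{S>0\}$.*

(a) *There is an $f\in\mathcal O(D)$ with $\frac12S\le R_f\le S$.*

(b) *If $E$ and $p$ are as in Theorem 4, there is an $f\in\mathcal O(D)$ with $2^{1/p-1}S\le R_f\le S$.*

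(c) *The constant in* (b) *is the best possible, even for $D=E$. In particular, the constant $1/2$ in* (a) *cannot be improved for $c_0$, and the best constant for Hilbert space is $1/\sqrt2$.*

*Proof.* (a) Choose functionals $\ell_j$ of norm $1$ such that $\ell_j$ vanishes on the first $j$ terms of a dense sequence. Then $\ell_j(x)\to0$ for every $x$. The sets
$$\Omega_j:=\{z\in D:|\ell_j(z)|<S(z)\}$$
are pseudoconvex. Since $S$ and $\ell_j$ are $1$-Lipschitz, $d_{\Omega_j}(x)\ge\frac12(S(x)-|\ell_j(x)|)$.

Let $x\in D$ and $r>S(x)$. Choose unit vectors $v_j$ with $|\ell_j(v_j)|\to1$. Suppose that the disc $\{x+\lambda v_j:|\lambda|\le r\}$ lies in $\Omega_j$. The maximum principle for $-\log S$ gives a $\lambda$ with $|\lambda|=r$ and $S(x+\lambda v_j)\le S(x)$. Then $r|\ell_j(v_j)|-|\ell_j(x)|<S(x)$, which is false for large $j$. Hence $\limsup d_{\Omega_j}\le S$ on $D$, and this is trivially true outside $D$.

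By the Arzelà–Ascoli theorem, a subsequence of $(d_{\Omega_j})$ converges pointwise to a function $R$ with $S/2\le R\le S$. Now apply Theorem 3.

(b) Define $R$ by (2) with $\rho=S$. By Theorem 4, $R\in\mathcal R(E)$ provided $R\not\equiv0$. Clearly $R\le S$. On the other hand,
$$|(\|x-y\|,S(y))|_p\ge2^{1/p-1}\big(\|x-y\|+S(y)\big)\ge2^{1/p-1}S(x).$$
So $R\ge2^{1/p-1}S$, and Theorem 3 applies.

(c) Put $\sigma(s):=e^s$ for $s\le0$ and $\sigma(s):=1+s$ for $s\ge0$. This function is $1$-Lipschitz and $\log\sigma$ is concave, so $S(x):=\sigma(\operatorname{Re}x_1)$ is admissible. Suppose that $f$ is entire and $cS\le R_f\le S$ for some $c>0$. Write $R_f$ in the form (2). Then $\rho\ge R_f\ge cS$, and so
$$V(s):=\sup\{-\log\rho(y):\operatorname{Re}y_1=s\}\le-\log c-\log\sigma(s).$$
The three lines theorem for the subharmonic functions $\zeta\mapsto-\log\rho(y+\zeta e_1)$ shows that $V$ is convex.

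Let $s\le0$. Since $R_f(se_1)\le e^s$, there is a $y$ for which both $\|y-se_1\|$ and $\rho(y)$ are at most $e^s(1+e^s)$. The number $s':=\operatorname{Re}y_1$ then satisfies
$$|s'-s|\le2e^s,\qquad V(s')+s'\ge-3e^s.$$
In particular $V\not\equiv-\infty$, so $V$ is finite everywhere.

The convex function $V(s)+s$ is bounded above on $(-\infty,0]$, hence it is nondecreasing. Letting $s\to-\infty$ in the last display, we obtain $V(0)\ge0$. So for each $\varepsilon>0$ there is a $y$ with $\operatorname{Re}y_1=0$ and $\rho(y)<1+\varepsilon$. By (2),
$$2c=cS(y+e_1)\le R_f(y+e_1)\le|(1,1+\varepsilon)|_p.$$
Letting $\varepsilon\to0$ gives $c\le2^{1/p-1}$. ∎

## References

[Coe] G. Coeuré, *Sur le rayon de bornologie des fonctions holomorphes*, in: Séminaire Pierre Lelong (Analyse) 1975/76, Lecture Notes in Math. 578, Springer, 1977.

[Din] S. Dineen, *Complex Analysis in Locally Convex Spaces*, North-Holland Math. Stud. 57, 1981.

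[Doc-Gra] F. Docquier, H. Grauert, *Levisches Problem und Rungescher Satz für Teilgebiete Steinscher Mannigfaltigkeiten*, Math. Ann. 140 (1960), 94–123.

[Gar-Mae-Zal] D. García, M. Maestre, I. Zalduendo, *Algebras of functions with prescribed radii of boundedness and the spectra of $H(U)$*, Ann. Acad. Sci. Fenn. Math. 37 (2012), 445–460.

[Gru-Kis] L. Gruman, C. O. Kiselman, *Le problème de Levi dans les espaces de Banach à base*, C. R. Acad. Sci. Paris Sér. A 274 (1972), 1296–1299.

[Hör] L. Hörmander, *An Introduction to Complex Analysis in Several Variables*, 3rd ed., North-Holland, 1990.

[Jos] B. Josefson, *A counterexample in the Levi problem*, in: Proceedings on Infinite Dimensional Holomorphy, Lecture Notes in Math. 364, Springer, 1974.

[Kis 1] C. O. Kiselman, *On the radius of convergence of an entire function in a normed space*, Ann. Polon. Math. 33 (1976), 39–55.

[Kis 2] C. O. Kiselman, *Geometric aspects of the theory of bounds for entire functions in normed spaces*, in: Infinite Dimensional Holomorphy and Applications, North-Holland Math. Stud. 12, 1977.

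[Kis 3] C. O. Kiselman, *Construction de fonctions entières à rayon de convergence donné*, in: Séminaire Pierre Lelong (Analyse) 1975/76, Lecture Notes in Math. 578, Springer, 1977.

[Lil] *Rayon de bornologie des fonctions plurisousharmoniques sur les espaces de Banach*, thèse de 3e cycle no. 825 (supervised by G. Coeuré), Université de Lille I, 1980.

[Muj] J. Mujica, *Complex Analysis in Banach Spaces*, North-Holland Math. Stud. 120, 1986.

[Peł] A. Pełczyński, *Any separable Banach space with the bounded approximation property is a complemented subspace of a Banach space with a basis*, Studia Math. 40 (1971), 239–243.

[Sch] M. Schottenloher, *Richness of the class of holomorphic functions on an infinite dimensional space*, in: Functional Analysis: Surveys and Recent Results, North-Holland Math. Stud. 27, 1977.
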